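\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Universality of the singular fibres of elliptic surfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\textbf{Abstract.}\ We prove that the existence problem for elliptic surfaces with prescribed singular fibres and torsion in characteristic $p$ contains the point counts modulo $p$ of all varieties. To every scheme $V$ of finite type over $\Z$ we attach an extremal semistable configuration which depends polynomially on $p$. With a section of order $4$, it always occurs over $\C$. It occurs in odd characteristic $p$ if and only if $p\nmid\#V(\F_p)$. The same holds for tame three-point covers $\PP^1\to\PP^1$ with prescribed ramification indices.
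\end{small}

\section{Introduction}

This paper asks which singular fibres an elliptic surface
\[
\pi:X\to\PP^1
\]
can have in characteristic $p$. All elliptic surfaces are relatively minimal, have a section, and live over an algebraically closed field. We say that $X$ has \emph{configuration} $[n_1^{m_1},\dots,n_r^{m_r}]$ if its singular fibres are exactly $m_i$ fibres of type $I_{n_i}$ for $i=1,\dots,r$. Then $\sum m_in_i=12\chi$ with $\chi=\chi(\mathcal O_X)$. The configuration is \emph{extremal} if $\sum m_i=2\chi+2$. This means that the zero section and the fibre components span a lattice of rank $10\chi$, the Lefschetz bound.

Over $\C$, the existence of a configuration is a question about permutations. For K3 surfaces it was answered by Miranda and Persson \cite{MP}, and Shimada \cite{Sh} classified the reducible fibres together with the Mordell--Weil torsion.

In characteristic $p$, Sch\"utt \cite{Sc} determined the maximal fibres of elliptic K3 surfaces. For odd $p$, his proof uses the Artin invariant and congruences modulo $8$. He also showed that the extremal fibration $[1^5,19]$ has no good reduction above $2$. Bounds for larger $\chi$ were given in \cite{SS}. One would like a general criterion, in terms of lattices, congruences or permutations, that tells which complex configurations survive in characteristic $p$. Our result shows that any such criterion has to decide the vanishing of all Hasse invariants.

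\begin{Theorem}\label{Thm:main}
Let $V$ be a scheme of finite type over $\Z$. There are polynomials $n_1,\dots,n_6$, $m_1,\dots,m_6$ with integer coefficients such that, for every odd prime $p$,
\[
\cC_V(p)=[\,n_1(p)^{m_1(p)},\dots,n_6(p)^{m_6(p)}\,]
\]
is an extremal configuration with all $n_i(p)$ prime to $p$, and the following hold.
\begin{enumerate}[(i)]
\item Over $\C$, there is an elliptic surface with configuration $\cC_V(p)$ and a section of order $4$.
\item Over $\Fb_p$, there is such a surface if and only if
\[
\#V(\F_p)\not\equiv 0 \pmod p.
\]
In that case it is unique up to isomorphism and has a model over $\F_p$.
\end{enumerate}
\end{Theorem}

For suitable $V$, the condition in (ii) says that a given curve or K3 surface over $\Q$ is ordinary at $p$, or that $p$ does not divide Ramanujan's $\tau(p)$. The configuration has to vary with $p$, since a fixed one behaves as over $\C$ for all large $p$.

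We do not treat characteristic $2$, and for general $V$ our proof needs the torsion section. The next result shows that the singular fibres alone already detect supersingular primes.

\begin{Proposition}\label{Prop:ex}
Let $p\geq5$ and $\chi=2+p(p-1)/2$. The configuration
\[
[\,2^{2\chi-2},\ 2\chi,\ 2\chi,\ 2\chi+2,\ 2\chi+2\,]
\]
occurs over $\C$. It occurs over $\Fb_p$ if and only if the elliptic curve $y^2=x^3+2x^2-2x$ is ordinary at $p$.
\end{Proposition}

This curve has $j=16000/3$ and hence no complex multiplication. Its supersingular primes form an infinite set \cite{El} of density zero \cite{Se}. Therefore no congruence or Chebotarev condition on $p$ describes the answer, even up to finitely many primes.

Both results come from the tame Riemann existence problem for covers $\PP^1\to\PP^1$ with three branch points. Criteria for the good reduction of such covers are due to Beckmann \cite{Be}, Zannier \cite{Z2} and Wewers \cite{We}. Osserman \cite{Os} gave a numerical existence criterion when there are only three ramification points. Further explicit counts appear in \cite{BO}, and in \cite{Da} for the related differentials of total pole order at most $p$. Supersingularity is known to matter in two other settings. With four branch points, the number of covers drops at special cross-ratios \cite{BZ}. Hasse--Witt invariants also control finite quotients of tame fundamental groups \cite{Ta}. In our situation the branch points have no moduli, the cover has genus zero, and only the ramification indices are prescribed. We use the word universality in the spirit of \cite{BB} and \cite{Va}.

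Theorem \ref{Thm:main} will follow from Theorems \ref{Thm:cover} and \ref{Thm:coeff}. The first solves the existence problem for one family of three-point covers: the answer is given by a single coefficient of $(1-T)^a(1-2T^N+T^{N+1})^b$. The second shows that, up to a unit, every point count modulo $p$ is such a coefficient. All arguments are elementary and effective.

Section \ref{s:covers} treats the covers and Section \ref{s:count} the point counts. Sections \ref{s:main} and \ref{s:ex} prove Theorem \ref{Thm:main} and Proposition \ref{Prop:ex}. We close with applications, among them the good reduction of the complex fibrations (Cor.~\ref{Cor:red}).

\section{Three-point covers}\label{s:covers}

Let $K$ be an algebraically closed field. Fix $N\geq2$, positive integers $w_1,\dots,w_N$ with sum $d$, and integers $e,e'\geq N$ such that
\begin{equation}\label{eq:RH}
e+e'=d+N.
\end{equation}
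A rational function $f\in K(T)$ of degree $d$ has \emph{type} $(w_1,\dots,w_N;e,e')$ if, on $\PP^1$,
\begin{itemize}
\item the poles of $f$ have orders $w_1,\dots,w_N$,
\item $f-1$ has one zero of order $e$ and $d-e$ simple zeroes,
\item $f$ has one zero of order $e'$ and $d-e'$ simple zeroes.
\end{itemize}
By (\ref{eq:RH}), these points contribute $2d-2$ to the Riemann--Hurwitz formula. So if all the indices are invertible in $K$, then $f$ is a tame cover branched only above $0,1,\infty$.

In characteristic $0$ there is no obstruction. This is a special case of results of Boccara \cite{Bo} and Zannier \cite{Z1}, and we include the short argument.

\begin{Lemma}\label{Lem:C}
Every type occurs over $\C$.
\end{Lemma}

\begin{proof}
By (\ref{eq:RH}) we can write $w_i-1=x_i+y_i$ with $x_i,y_i\geq0$, $\sum x_i=e-N$ and $\sum y_i=e'-N$. Divide $d$ letters into single letters $z_1,\dots,z_N$ and strings $X_i,Y_i$ of lengths $x_i,y_i$. The cycles
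\[
\sigma=(z_1\,X_1\,z_2\,X_2\cdots z_N\,X_N),\qquad
\tau=(z_N\,Y_{N-1}\,z_{N-1}\cdots z_2\,Y_1\,z_1\,Y_N)
\]
have lengths $e$ and $e'$ and generate a transitive group. The cycles of $\tau\circ\sigma$ are $(z_i\,X_i\,Y_i)$, of length $w_i$. Riemann's existence theorem gives a connected cover with this ramification. It has genus zero by (\ref{eq:RH}).
\end{proof}

In any characteristic, the problem amounts to a gap in the coefficients of a polynomial.

\begin{Lemma}\label{Lem:gap}
Assume that $e\neq0$ in $K$. The type $(w_1,\dots,w_N;e,e')$ occurs over $K$ if and only if there are distinct $t_1,\dots,t_N\in K^*$ such that
\[
G=\prod_{i=1}^N(1-t_iT)^{w_i}=\sum_j g_jT^j
\]
satisfies
\begin{equation}\label{eq:gap}
g_{e-N}\neq0,\qquad g_{e-N+1}=\dots=g_{e-1}=0,\qquad g_e\neq0.
\end{equation}
Up to a M\"obius transformation of $T$, the functions of this type are the quotients $F/G$ with $G$ as above and $F=\sum_{j\leq e-N}g_jT^j$.
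\end{Lemma}

\begin{proof}
Let $f$ have the given type. Move the point of index $e$ above $1$ to $T=0$, and the point of index $e'$ above $0$ to $T=\infty$. Then $f=F/G$ for some $G$ of the stated shape and a polynomial $F$ of degree $d-e'=e-N$. The difference $G-F$ vanishes to order exactly $e$ at $0$. This gives (\ref{eq:gap}) and the formula for $F$.

Conversely, assume (\ref{eq:gap}) and put $f=F/G$. Then $f-1$ has order $e$ at $0$, and $f$ has order $e'$ at $\infty$. Since $e\neq0$ in $K$, the Wronskian $W=F'G-FG'$ is non-zero. It has degree at most $d+e-N-1$, and it is divisible by
\begin{equation}\label{eq:W}
T^{e-1}\prod_i(1-t_iT)^{w_i-1},
\end{equation}
which has exactly this degree. Hence $W$ is a constant multiple of (\ref{eq:W}). If $F(1/t_i)$ were zero, then $(1-t_iT)^{w_i}$ would divide $W$. So $F$ and $G$ are coprime. Finally, a multiple root of $F$ or $G-F$ is a root of $W$ and not of $G$, so it can only be $0$. As $F(0)=1$, the function $f$ has the required type.
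\end{proof}

We now choose the indices so that $G$ becomes a $q$-th power times a polynomial of degree less than $q$. The coefficients of $G$ then factor, as in the congruences of Lucas and Schur (cf.~\cite{Wa}). For integers $N\geq2$ and $a,b,n\geq0$, put
\[
c(N,a,b,n)=\text{coefficient of $T^n$ in }(1-T)^a\,(1-2T^N+T^{N+1})^b.
\]

\begin{Theorem}\label{Thm:cover}
Let $p$ be odd, let $N\geq2$ with $N\equiv1\pmod p$, and let $q>N+1$ be a power of $p$. Let $a,b\geq0$ and $0\leq n\leq a+(N+1)b$. Put
\begin{equation}\label{eq:type}
\begin{gathered}
w_1=2+q(a+2b),\qquad w_2=\dots=w_N=1+qb,\\
e=N+qn,\qquad e'=N+1+q\bigl(a+(N+1)b-n\bigr).
\end{gathered}
\end{equation}
This type occurs over $\Fb_p$ if and only if $p\nmid c(N,a,b,n)$. In that case the function is unique up to a M\"obius transformation of $T$, and it can be defined over $\F_p$.
\end{Theorem}

\begin{proof}
We have $d=N+1+q(a+(N+1)b)$, so (\ref{eq:RH}) holds. Each index in (\ref{eq:type}) is $1$ or $2$ modulo $p$. We apply Lemma \ref{Lem:gap}, scaling $T$ so that $t_1=1$. Write
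\[
U=(1-T)^2\prod_{i=2}^N(1-t_iT)=\sum_j u_jT^j,\qquad
H=(1-T)^aU^b=\sum_j h_jT^j.
\]
Then $G=UH^q$. Since $\deg U=N+1<q$, we obtain
\begin{equation}\label{eq:factor}
g_{qn+j}=u_j\,h_n^q\qquad(0\leq j<q).
\end{equation}
As $e-N=qn$ and $u_0=1$, condition (\ref{eq:gap}) becomes
\[
h_n\neq0,\qquad u_1=\dots=u_{N-1}=0,\qquad u_N\neq0.
\]
Suppose that this holds. Because $N\equiv1\pmod p$, the equations $U(1)=U'(1)=0$ read
\[
1+u_N+u_{N+1}=0,\qquad u_N+2u_{N+1}=0.
\]
They force
\begin{equation}\label{eq:U}
U=1-2T^N+T^{N+1}.
\end{equation}
Thus $G$ is uniquely determined and lies in $\F_p[T]$, and $h_n\neq0$ is the class of $c(N,a,b,n)$.

Conversely, the polynomial (\ref{eq:U}) has derivative $2T^{N-1}(T-1)$. So it has a double root at $1$ and $N-1$ further simple roots, which define $t_2,\dots,t_N$. If $p\nmid c(N,a,b,n)$, then (\ref{eq:factor}) gives (\ref{eq:gap}).
\end{proof}

\section{Point counts}\label{s:count}

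Fix a scheme $V$ of finite type over $\Z$. An integer attached to each odd prime $p$ will be called \emph{polynomial in $p$} if it is the value at $p$ of a polynomial with integer coefficients which depends only on $V$. Such an integer is bounded by a fixed power of $p$, and its parity does not depend on $p$.

\begin{Theorem}\label{Thm:coeff}
There are constants $r,s\geq0$ and integers $N\geq2$ and $a,b,n\geq0$, polynomial in $p$, such that for every odd prime $p$ the sum $N+n$ is odd, $N\equiv1\pmod p$, and
\[
c(N,a,b,n)\equiv(-1)^r\,2^s\,\#V(\F_p)\pmod p.
\]
\end{Theorem}

The proof has two steps. We first write the point count as a multiple binomial sum. This combines the argument of Chevalley and Warning with the familiar expansion of coefficients as binomial sums (cf.~\cite{BLS}). We then store all the linear constraints of this sum in the digits of $N$, by a Kronecker substitution.

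\subsection{A binomial sum}

Define integers $\beta(i,k)$ for $i,k\geq0$ by $(2-Z)^i=\sum_k\beta(i,k)Z^k$. Thus
\begin{equation}\label{eq:beta}
(2A-B)^i=\sum_{k=0}^i\beta(i,k)A^{i-k}B^k,\qquad \sum_{k=0}^i\beta(i,k)=1.
\end{equation}

We may replace $V$ by the disjoint union of finitely many locally closed affine pieces. Hence we can assume
\[
V=\operatorname{Spec}\Z[z_1,\dots,z_r]/(\varphi_1,\dots,\varphi_s),\qquad s\geq1.
\]
For odd $p$, Fermat's little theorem gives the equality
\begin{equation}\label{eq:Phi}
2^s\,\#V(\F_p)=\sum_{z\in\F_p^r}\Phi(z)\quad\text{in }\F_p,\qquad
\Phi=\prod_{\nu=1}^s\bigl(2-2\,(2\varphi_\nu)^{p-1}\bigr).
\end{equation}

The polynomial $\Phi$ can be built from $0,1,z_1,\dots,z_r$ by the three operations
\[
AB,\qquad 2A-B,\qquad A^{p-1}.
\]
Indeed, the second operation yields $-B$, $2A$ and $2-B$, and then also $B+2A=2A-(-B)$ and $B-2A=-(2A-B)$. Taking monomials for $A$ and starting from $B=0$, we obtain each $2\varphi_\nu$.

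We record this construction as a rooted tree, independent of $p$. Its leaves carry $0$, $1$ or a variable, and its inner nodes carry operations. Each path from the root to a leaf meets at most one node $A^{p-1}$. Number the nodes $1,\dots,M_0$ so that children precede their parent. Write $j'$ and $j''$ for the children $A$ and $B$ of the node $j$, and let $J$ be the set of nodes of kind $2A-B$.

Consider the labellings of the nodes by integers $i_j\geq0$ such that
\begin{equation}\label{eq:nodes}
\begin{aligned}
i_j&=1 &&\text{at the root},\\
i_{j'}=i_{j''}&=i_j &&\text{at a node }AB,\\
i_{j'}+i_{j''}&=i_j &&\text{at a node }2A-B,\\
i_{j'}&=(p-1)\,i_j &&\text{at a node }A^{p-1},\\
i_j&=0 &&\text{at a leaf }0.
\end{aligned}
\end{equation}
The label $i_j$ is the exponent to which the expression at $j$ is raised. Expanding from the root downwards by (\ref{eq:beta}), with $0^0=1$, we find
\[
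\Phi=\sum_{\text{labellings}}\ \prod_{j\in J}\beta(i_j,i_{j''})\ \prod_{\rho=1}^r z_\rho^{D_\rho},
\]
where $D_\rho$ is the sum of the labels of the leaves $z_\rho$.

The sum $\sum_{z\in\F_p}z^D$ equals $-1$ if $D$ is a positive multiple of $p-1$, and $0$ otherwise. We therefore put $M=M_0+r$ and add unknowns $i_{M_0+1},\dots,i_M\geq0$ subject to
\begin{equation}\label{eq:vars}
D_\rho-(p-1)\,i_{M_0+\rho}=p-1\qquad(\rho=1,\dots,r).
\end{equation}
Let $\Lambda\subset\Z_{\geq0}^M$ be the set of solutions of (\ref{eq:nodes}) and (\ref{eq:vars}). Then (\ref{eq:Phi}) turns into
\begin{equation}\label{eq:sum}
(-1)^r\,2^s\,\#V(\F_p)\equiv\sum_{i\in\Lambda}\ \prod_{j\in J}\beta(i_j,i_{j''})\pmod p.
\end{equation}

On $\Lambda$, the labels of the nodes are at most $p-1$, and the $r$ additional unknowns are less than $M$. Fix $\kappa\geq1$ with $3^\kappa\geq M$ and put $P=p^\kappa$. Then $\Lambda\subset[0,P)^M$.

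\subsection{A single coefficient}

We number the linear equations (\ref{eq:nodes}) and (\ref{eq:vars}) by $h=M+1,\dots,M'$ and write them as
\begin{equation}\label{eq:lin1}
\sum_{l=1}^M\alpha_{hl}\,i_l=\gamma_h\qquad(M<h\leq M').
\end{equation}
We shall also use unknowns $k_1,\dots,k_M$. For $h\in J$ and $i\in\Lambda$, the condition $k_h=i_{h''}$ is equivalent to $k_h+i_h-i_{h'}-2i_{h''}=0$. Since children precede their parent, this has the shape
\begin{equation}\label{eq:lin2}
k_h+i_h+\sum_{l<h}\alpha_{hl}\,i_l=\gamma_h\qquad(h\in J)
\end{equation}
with $\gamma_h=0$. Let $J^+=J\cup\{M+1,\dots,M'\}$. All $\alpha_{hl}$ and $\gamma_h$ with $h\in J^+$ are polynomial in $p$ and have absolute value at most $p$.

Put $\ell_h=h+2M'h^2$ for $1\leq h\leq M'$, and $L=\ell_{M'}$. The differences
\[
\ell_h-\ell_l=(h-l)\bigl(1+2M'(h+l)\bigr)\qquad(l<h)
\]
lie strictly between $0$ and $L$. They are pairwise distinct, because the residue modulo $2M'$ determines $h-l$ and the value then determines $h+l$. Define
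\[
\mathcal N(Y)=1+Y^L+\sum_{h\in J^+}\ \sum_{l<h,\ l\leq M}\alpha_{hl}\,Y^{\ell_h-\ell_l}.
\]
For integer vectors $i,k\in[0,P)^M$, define integers $E_\sigma=E_\sigma(i,k)$ by
\begin{equation}\label{eq:E}
\sum_{j=1}^M\bigl(\mathcal N(Y)\,i_j+k_j\bigr)\,Y^{\ell_j}=\sum_{\sigma=0}^{2L}E_\sigma Y^\sigma.
\end{equation}
Since the differences are distinct, we have the key property:
\begin{equation}\label{eq:key}
\text{for $h\in J^+$, the integer $E_{\ell_h}$ is the left-hand side of (\ref{eq:lin1}) or (\ref{eq:lin2}).}
\end{equation}
The remaining positions form the set
\[
S=\{0,\dots,2L\}\setminus\{\ell_h:h\in J^+\},
\]
which contains $0$ and $2L$. The factor $(1-T)^a$ will absorb whatever occurs at these positions.

Put $R=p^2P^2$ and $Q=pR$. Then $|E_\sigma|\leq(Mp+1)P<R$ and $Q\geq3R$. We define
\[
N=\mathcal N(Q),\qquad
a=(Q-1)\sum_{\sigma\in S}Q^\sigma,\qquad
b=(P-1)\sum_{j=1}^MQ^{\ell_j},\qquad
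n=\sum_{\sigma=0}^{2L}\eta_\sigma Q^\sigma.
\]
Here $\eta_{\ell_h}=\gamma_h$ for $h\in J^+$, and $\eta_\sigma=R$ for $\sigma\in S\setminus\{0\}$. Finally $\eta_0\in\{R,R+1\}$ is chosen to make $N+n$ odd. This choice does not depend on $p$, so all four integers are polynomial in $p$. Clearly $N\equiv1\pmod p$. The leading terms $Q^L$ and $RQ^{2L}$ dominate, whence $N\geq2$ and $n>0$.

We now compute in $\F_p[T]$. Since $P$ is a power of $p$, we have $(1-Z)^{P-1}=\sum_{i<P}Z^i$. With $Z=T^N(2-T)$, this gives
\[
(1-2T^N+T^{N+1})^{P-1}=\sum_{0\leq i,k<P}\beta(i,k)\,T^{Ni+k}.
\]
Raising to the power $Q^{\ell_j}$ replaces $T$ by $T^{Q^{\ell_j}}$. Multiplying over $j$ and using (\ref{eq:E}) at $Y=Q$, we obtain
\[
(1-2T^N+T^{N+1})^b=\sum_{i,k\in[0,P)^M}\ \prod_{j=1}^M\beta(i_j,k_j)\ T^{\sum_\sigma E_\sigma(i,k)Q^\sigma}.
\]
In the same way,
\[
(1-T)^a=\sum_{v\in[0,Q)^S}T^{\sum_{\sigma\in S}v_\sigma Q^\sigma}.
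\]
Set $v_\sigma=0$ for $\sigma\notin S$. A triple $(i,k,v)$ contributes to the coefficient of $T^n$ exactly when
\[
\sum_{\sigma=0}^{2L}(E_\sigma+v_\sigma-\eta_\sigma)\,Q^\sigma=0.
\]
Each bracket lies in $[-2R,Q)$ and so has absolute value less than $Q$. The first non-zero bracket would have to be divisible by $Q$. Hence all the brackets vanish.

For $\sigma\in S$, this determines $v_\sigma=\eta_\sigma-E_\sigma$. That value lies in $[1,2R]\subset[0,Q)$, so there is no condition on $(i,k)$. For $\sigma\notin S$, property (\ref{eq:key}) gives exactly the equations (\ref{eq:lin1}) and (\ref{eq:lin2}). They say that $i\in\Lambda$ and $k_j=i_{j''}$ for $j\in J$. Each $k_j$ with $j\notin J$ is free, and summing over it contributes the factor $1$ by (\ref{eq:beta}). Therefore
\[
c(N,a,b,n)\equiv\sum_{i\in\Lambda}\ \prod_{j\in J}\beta(i_j,i_{j''})\pmod p.
\]
Together with (\ref{eq:sum}), this proves Theorem \ref{Thm:coeff}. \qed

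\section{Proof of Theorem \ref{Thm:main}}\label{s:main}

Take $N,a,b,n$ from Theorem \ref{Thm:coeff}. Fix an even exponent $\mu$, independent of $p$, such that $q=p^\mu$ exceeds both $N+1$ and $n$ for all odd $p$. Then $q\equiv1\pmod4$. We replace
\[
a\ \text{ by }\ a+(3a+2)\,q,\qquad b\ \text{ by }\ b+(3b+1)\,q.
\]
This leaves $c(N,a,b,n)$ unchanged modulo $p$, because the $q$-th power of a polynomial with constant term $1$ is congruent to $1$ modulo $(p,T^q)$. We now have
\[
a\equiv2\pmod 4,\qquad b\equiv1\pmod4,\qquad n<b.
\]
Consider the type (\ref{eq:type}) for these values. Its indices are polynomial in $p$, prime to $p$, and satisfy
\begin{equation}\label{eq:parity}
w_1\equiv\dots\equiv w_N\equiv2\pmod4,\qquad e\text{ odd}.
\end{equation}
Lemma \ref{Lem:C} and Theorems \ref{Thm:cover} and \ref{Thm:coeff} give the version of our result for covers.

\begin{Theorem}\label{Thm:Belyi}
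For every odd $p$, this type of three-point cover $\PP^1\to\PP^1$ occurs over $\C$. It occurs over $\Fb_p$, necessarily as a tame cover, if and only if $p\nmid\#V(\F_p)$.
\end{Theorem}

It remains to pass to elliptic surfaces. Let $K$ be algebraically closed of characteristic different from $2$. An elliptic curve over $K(T)$ with a point of order $4$ has the Tate normal form (cf.~\cite{Ku})
\begin{equation}\label{eq:Tate}
y^2+xy+uy=x^3+ux^2,\qquad u\in K(T),
\end{equation}
in which the point is $(0,0)$. Its invariants are
\[
\Delta=u^4(1-16u),\qquad c_4=1-16u+16u^2.
\]
Put $f=16u$ and suppose that $f$ is non-constant. The singular fibres are as follows.
\begin{enumerate}[(a)]
\item A zero of $f$ of order $m$ gives a fibre $I_{4m}$.
\item A zero of $f-1$ of order $m$ gives a fibre $I_m$.
\item At a pole of order $m$, we have $v(c_4)=-2m$ and $v(\Delta)=-5m$. If $m$ is even, rescaling gives an integral equation with $v(c_4)=0$ and $v(\Delta)=m$, so the fibre is $I_m$. If $m$ is odd, then $j$ has a pole and $v(c_4)\not\equiv0\pmod 4$, so the fibre is additive.
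\end{enumerate}
Hence a function $f$ of our type yields the configuration
\begin{equation}\label{eq:conf}
\cC_V(p)=[\,4^{d-e'},\ 4e',\ 1^{d-e},\ e,\ w_1,\ w_2^{\,N-1}\,].
\end{equation}
Its entries sum to $6d$, so $\chi=d/2$. By (\ref{eq:RH}) it has $d+2$ fibres and is therefore extremal. This proves (i) and the existence statement in (ii).

Conversely, let $X$ have configuration (\ref{eq:conf}) and a section of order $4$, and write it in the form (\ref{eq:Tate}). All poles of $f$ have even order, since $X$ has no additive fibres. The entries of (\ref{eq:conf}) fall into the three groups (a), (b), (c), with sums $4\deg f$, $\deg f$ and $\deg f$. Thus $\deg f=d$.

Group (a) contains only multiples of $4$. By (\ref{eq:parity}), the multiples of $4$ in (\ref{eq:conf}) are $4^{d-e'}$ and $4e'$. They sum to $4d$, so they form group (a). The odd entries $1^{d-e}$ and $e$ can only lie in group (b), and they fill it. This leaves the $w_i$ for group (c).

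Hence $f$ has the type (\ref{eq:type}). Over $\Fb_p$, Theorem \ref{Thm:Belyi} now gives $p\nmid\#V(\F_p)$. Uniqueness and the model over $\F_p$ follow from Theorem \ref{Thm:cover}. This completes the proof of Theorem \ref{Thm:main}. \qed

\section{Proof of Proposition \ref{Prop:ex}}\label{s:ex}

Let $K=\C$ or $\Fb_p$. We first show that the configuration occurs over $K$ if and only if the type $(\chi,\chi;\chi+1,\chi+1)$ does.

Given a function $F/G$ of this type, regard $F$ and $G$ as coprime binary forms of degree $2\chi$. The surface
\[
y^2=x(x-F)(x-G)
\]
is semistable with discriminant $16F^2G^2(F-G)^2$, so it has the required fibres.

Conversely, let $X$ have the configuration. At each singular fibre the Tate parameter has even valuation, so the $2$-torsion is unramified there. Since $\PP^1$ is simply connected, the $2$-torsion is rational over $K(T)$. Hence
\[
j=256\,\frac{(f^2-f+1)^3}{f^2(f-1)^2}\qquad\text{for some }f\in K(T).
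\]
The fibres $I_{2m}$ correspond to the points where $f$ takes one of the values $0,1,\infty$ with multiplicity $m$. In particular, $\deg f=2\chi$. Two of the four points of multiplicities $\chi,\chi,\chi+1,\chi+1$ have the same image. By degree, these must be the two points of multiplicity $\chi$, and the other two points lie above the two remaining values. After permuting $0,1,\infty$, the function $f$ has the stated type.

Lemma \ref{Lem:C} settles the complex case. Over $\Fb_p$ we have $\chi+1\equiv3\not\equiv0$, so Lemma \ref{Lem:gap} applies. After scaling $T$,
\[
G=U^\chi,\qquad U=1-2\theta T+T^2,\qquad \theta^2\neq1.
\]
Put $m=(p-1)/2$ and let $A$ be the coefficient of $T^m$ in $U^m$. Then $G=U^2(U^m)^p$, where
\[
U^2=1-4\theta T+(4\theta^2+2)T^2-4\theta T^3+T^4
\]
has degree less than $p$. Since $\chi=2+pm$, we find
\[
g_{\chi-1}=g_{\chi+1}=-4\theta A^p,\qquad g_\chi=(4\theta^2+2)A^p.
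\]
So (\ref{eq:gap}) holds if and only if $\theta^2=-\frac12$ and $A\neq0$. Note that $-\frac12\neq1$, as $p\neq3$.

The number $A$ is also the coefficient of $T^{p-1}$ in $(TU)^m$. That is, it is the Hasse invariant of the elliptic curve $y^2=TU$. For $\theta^2=-\frac12$, the substitution $T=-\theta x$ and a rescaling of $y$ identify this curve with $y^2=x^3+2x^2-2x$. This proves Proposition \ref{Prop:ex}. \qed

For example, $A=4\theta^2+2=0$ if $p=5$, whereas $A=-8\theta^3-12\theta=-8\theta$ if $p=7$. Thus $[2^{22},24,24,26,26]$ does not occur in characteristic $5$, and $[2^{44},46,46,48,48]$ does occur in characteristic $7$.

\section{Applications}

We begin with the reduction problem that motivated \cite{Sc}. A fibration over $\overline\Q$ is said to have \emph{good reduction} at a prime if it has an integral Weierstrass equation there whose reduction has the same configuration.

\begin{Corollary}\label{Cor:red}
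Let $p$ be odd. Consider the fibrations over $\overline\Q$ with configuration $\cC_V(p)$ and a section of order $4$. One of them has good reduction at a prime above $p$ if and only if $p\nmid\#V(\F_p)$.
\end{Corollary}

\begin{proof}
The section keeps its order under reduction, so the condition is necessary by Theorem \ref{Thm:main}.

Conversely, take the solution $(t_2,\dots,t_N)$ over $\Fb_p$ from the proof of Theorem \ref{Thm:cover}. It satisfies the $N-1$ equations $g_{qn+1}=\dots=g_{qn+N-1}=0$, which have integer coefficients. By (\ref{eq:factor}), their Jacobian matrix modulo $p$ is $h_n^q$ times that of $u_1,\dots,u_{N-1}$. These $u_j$ arise from the coefficients of $\prod_{i\geq2}(1-t_iT)$ by an invertible triangular affine substitution. As the $t_i$ are distinct, the Jacobian matrix is invertible.

Hensel's lemma lifts the solution to an unramified extension of $\Z_p$. The lift is isolated, hence algebraic, and it still satisfies (\ref{eq:gap}). By (\ref{eq:parity}) we can write $G=\Gamma^2$ with $\Gamma$ integral. Then (\ref{eq:Tate}) rescales to
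\[
y^2+\Gamma xy+\tfrac1{16}F\Gamma\,y=x^3+\tfrac1{16}F\,x^2.
\]
By Lemma \ref{Lem:gap}, both this equation and its reduction have configuration (\ref{eq:conf}).
\end{proof}

Next we specify $V$. In the following statement, a configuration \emph{occurs} if it is realized with a section of order $4$.

\begin{Corollary}\label{Cor:ex}
For each of the following conditions there is an extremal configuration, polynomial in $p$, which always occurs over $\C$ and which, for all large $p$, occurs over $\Fb_p$ exactly when the condition holds.
\begin{enumerate}[(i)]
\item A given smooth projective curve over $\Q$ of genus $g\geq1$ is ordinary at $p$.
\item A given K3 surface over $\Q$ is ordinary at $p$.
\item The prime $p$ does not divide $\tau(p)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We work with smooth models over an open subset of $\operatorname{Spec}\Z$, and we use $\#\mathbb G_m(\F_p)\equiv-1\pmod p$.

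(i) A curve $C$ is ordinary if and only if $p$ does not divide the coefficient of $T^g$ in the numerator
\[
(1-T)(1-pT)\sum_{i\geq0}\#\operatorname{Sym}^iC(\F_p)\,T^i
\]
of its zeta function. Take $V=\operatorname{Sym}^gC\sqcup(\mathbb G_m\times\operatorname{Sym}^{g-1}C)$.

(ii) For a K3 surface $Y$, Fulton's trace formula \cite{Fu} says that $\#Y(\F_p)-1$ is congruent to the eigenvalue of Frobenius on $H^2(Y_{\F_p},\mathcal O)$. Take $V=Y\sqcup\mathbb G_m$.

(iii) Let $V\subset\mathbb A^{22}$ be given by $y_i^2=x_i^3+Ax_i+B$ for $i=1,\dots,10$. Birch's formula for the tenth moment of the traces of Frobenius \cite{Bi} gives $\#V(\F_p)\equiv\pm\tau(p)\pmod p$ for $p\geq5$.
\end{proof}

By the computation in \cite{LR}, the configuration in (iii) occurs in every characteristic $11\leq p<10^{10}$ except $2411$ and $7758337633$.

Finally, the construction also applies when the characteristic is fixed and $V$ varies.

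\begin{Corollary}\label{Cor:NP}
Fix an odd prime $p$, and write indices and their multiplicities in binary. Deciding whether a type $(w_1,\dots,w_N;e,e')$ with indices prime to $p$ occurs over $\Fb_p$ is NP-hard under randomized reductions.
\end{Corollary}

\begin{proof}
The satisfying assignments of a $3$-CNF formula are the $\F_p$-points of a scheme $V$ cut out by the equations $z_\rho^2=z_\rho$ and one cubic equation for each clause. The tree of Section \ref{s:count} then has polynomial size. So $N,a,b,n$ and $q$ have polynomially many digits and can be computed in polynomial time. If the formula has at most one satisfying assignment, Theorem \ref{Thm:Belyi} shows that it is satisfiable if and only if the type occurs. Satisfiability under this promise is NP-hard under randomized reductions \cite{VV}.
\end{proof}

Over $\C$, by contrast, all these types occur by Lemma \ref{Lem:C}.

\end{document}
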